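\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Pin}{P_\infty}
\newcommand{\Qin}{Q_\infty}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Maintheorem}[theorem]{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Encoding of AG codes by Horner's rule]{Encoding of algebraic geometry codes in $O(N\log N)$ operations by Horner's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Liu, Ma, Wan and Xing showed that one-point algebraic geometry codes of length $N$ from Kummer curves, Artin--Schreier curves and the Hermitian tower can be encoded in $O(N\log N)$ operations over suitable finite fields. Their proof descends through the fixed fields of a Galois group and ends with a call to a fast Fourier transform. We give a shorter, elementary proof.

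The idea is to write the defining polynomials as compositions of polynomials of small degree, and to adjoin the partial compositions as new coordinates. Each coordinate is then removed by Horner's rule. One induction covers the plane curves, the tower and the underlying Reed--Solomon codes. It needs no Galois theory, no splitting of places and no Fourier transform as a subroutine.
\end{abstract}

\maketitle

\section{Introduction}

A linear code of length $N$ can be encoded from its generator matrix in $O(N^2)$ operations. For Reed--Solomon codes on suitable point sets, the fast Fourier transform (FFT for short) lowers this to $O(N\log N)$. This paper explains, by a short argument, why the same bound holds for many algebraic geometry (AG for short) codes.

Let $\Pin$ be a rational point of a curve over $\F_q$, and let $\cP$ be a set of $N$ other rational points. For $0\le\lambda<N$, the one-point AG code is
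\[
C(\cP,\lambda\Pin)=\{(f(P))_{P\in\cP} : f\in\cL(\lambda\Pin)\}.
\]
A message lists the coordinates of $f$ in a basis of $\cL(\lambda\Pin)$, so encoding is a multipoint evaluation. The basis is ours to choose.

\subsection{Related work}
Evaluation in $O(N\log N)$ operations is classical on multiplicative groups of smooth order \cite{Pol}. Lin, Chung and Han \cite{LCH} obtained it on additive groups by changing the basis, and Li and Xing \cite{LX} described both cases through automorphism groups. On plane curves one can evaluate first in $x$ and then in $y$. This goes back to \cite{YB,MOS}, and Beelen, Rosenkilde and Solomatov \cite{BRS} made it quasi-linear, with an extra logarithmic factor, on Hermitian and norm-trace curves. Bordage, Lhotel, Nardi and Randriam \cite{BLNR} used automorphisms to fold codes on Kummer curves and on the Hermitian tower.

The theorems proved below are due to Li, Liu, Ma, Wan and Xing \cite{LLMWX}. They choose a chain of subgroups of a Galois group, generate the fixed fields by norms, and prove that certain products of these norms form a basis of $\cL(\lambda\Pin)$. They then recurse over completely split places down to a known FFT. Kummer curves, Artin--Schreier curves and the Hermitian tower are each checked against their hypotheses. A later paper of the same authors \cite[Section 3]{LLMWX2} arranges the algorithm in two passes, one on the base and one on the fibres, and keeps the Galois framework.

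\subsection{Our results and comparisons}
Throughout, $p$ is the characteristic of $\F_q$ and $B\ge2$. An integer is \emph{$B$-smooth} if its prime factors are at most $B$. For constant $B$, the following bounds are $O(N\log N)$.

\begin{Maintheorem}\label{main:1}
Let $A$ and $u$ be nonconstant polynomials over $\F_q$ of coprime degrees, and put $m=\deg A$. Suppose that either
\begin{itemize}
\item[(i)] $A(y)=y^m$, where $m$ is a $B$-smooth divisor of $q-1$, and $u$ is square-free; or
\item[(ii)] $A$ is $p$-linearized and $p\le B$.
\end{itemize}
Let $\cQ\subseteq\F_q$ be a set of $s\ge1$ values of $x$ over which the curve $A(y)=u(x)$ splits completely, and let $\cP$ consist of the $N=ms$ points above $\cQ$. Suppose also that either
\begin{itemize}
\item[(a)] polynomials of degree less than $s$ can be evaluated on $\cQ$ at cost $O(Bs\log s)$; or
\item[(b)] $q$ or $q-1$ is $B$-smooth, and $s=\Omega(q)$.
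\end{itemize}
Then $C(\cP,\lambda\Pin)$ can be encoded in $O(BN\log N)$ operations for every $0\le\lambda<N$.
\end{Maintheorem}

\begin{remark}
The first main theorem of \cite{LLMWX} is made precise there in Corollaries 4.2 and 4.4. These assume (a), and they pair the Kummer case with smooth $q-1$ and the linearized case with small $p$. Main Theorem~\ref{main:1} contains both. The general reduction \cite[Theorem 3.3]{LLMWX} is Corollary~\ref{cor:abelian} below. The two opposite pairings are not proved in \cite{LLMWX}. In Subsection~\ref{sec:large} we settle one of them and reduce the other to fast polynomial multiplication.
\end{remark}

\begin{Maintheorem}\label{main:2}
Let $q=\kappa^2$ and $2\le n\le\kappa/2$, and suppose that $q$ or $q-1$ is $B$-smooth. Let $\cP$ consist of all $N=q^{(n+1)/2}$ affine rational points of the Hermitian tower
\begin{equation}\label{eq:herm}
x_{i+1}^{\kappa}+x_{i+1}=x_i^{\kappa+1},\qquad 1\le i<n.
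\end{equation}
Then $C(\cP,\lambda\Pin)$ can be encoded in at most $8BN\log_2(4N)$ operations for every $0\le\lambda<N$.
\end{Maintheorem}

\begin{remark}
This gives the second main theorem of \cite{LLMWX}. When $q-1$ is smooth, the tower is read as a sequence of Kummer extensions, and some of the $N$ points are ramified. The reduction in \cite{LLMWX} is stated for completely split places. Ours uses only an upper bound on the size of a fibre, so ramified points need no separate treatment.
\end{remark}

\subsection{Our techniques}
Suppose that $A(y)=u$, where $A$ has small degree $m$ and the pole order of $u$ is prime to $m$. The terms of $f=\sum_{i<m}f_iy^i$ then have distinct pole orders, so a bound on the pole order of $f$ is a separate bound for each $f_i$. We evaluate the $f_i$ recursively and apply Horner's rule at each point. An equation $\varphi(\psi(y))=u$ of larger degree is simply the pair of equations $\varphi(t)=u$ and $\psi(y)=t$. The condition $x\in\F_q$ is one more equation of this kind, which is why no FFT has to be supplied.

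The recurrence for the cost is that of \cite{LLMWX}, and on their codes the algorithm is essentially theirs. What we contribute is the simpler proof. Two polynomial identities replace the subgroups, fixed fields and norms. The basis comes out of the induction, and the Jacobian criterion replaces the calculation of differents. The individual tools are known. The pole-order argument is standard for $C_{ab}$ curves (see \cite[Section II]{BRS}), the factorization of subspace polynomials underlies \cite{Can,LCH}, and univariate FFTs are derived from compositions of maps in \cite{PM,BCKL}.

\subsection{Organization of the paper}
Section 2 fixes notation and the cost model. Section 3 contains the induction. Section 4 supplies the polynomial identities and two corollaries. The main theorems are deduced in Sections 5 and 6.

\section{Preliminary}

\subsection{Function fields}
Let $F/\F_q$ be a function field with a distinguished rational place $\Qin$. We write $\rho_F(f)=-\nu_{\Qin}(f)$ for the pole order of $f$, with $\rho_F(0)=-\infty$. We write $R_F$ for the ring of functions with no pole outside $\Qin$. Thus $\cL(\mu\Qin)=\{f\in R_F:\rho_F(f)\le\mu\}$. We use three textbook facts.

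\begin{itemize}
\item[(F1)] If nonzero functions have distinct pole orders, the pole order of their sum is the largest of these \cite[Lemma 1.1.11]{Sti}.
\item[(F2)] For a finite extension $E/F$ and a place $Q$ of $F$, the ramification indices and relative degrees satisfy $\sum_{P\mid Q}e(P|Q)f(P|Q)=[E:F]$ \cite[Theorem 3.1.11]{Sti}.
\item[(F3)] Let $S\subseteq R_F$ be an $\F_q$-algebra with fraction field $F$, presented by $n$ generators and $n-1$ equations. Suppose that the Jacobian matrix has rank $n-1$ at every solution over $\overline{\F}_q$. Then $S$ is regular \cite[Theorem 16.19]{Eis}, hence integrally closed, and so $S=R_F$ \cite[Theorem 3.2.6]{Sti}. The solutions in $\F_q^n$ then correspond bijectively to the rational places other than $\Qin$.
\end{itemize}

\subsection{Algebraic geometry codes}
A basis of a space $V\subseteq R_F$ is \emph{graded} if its members have distinct pole orders. The monomials $x^i$ and the bases used in \cite{LCH,LLMWX} are graded. We say that $V$ \emph{can be evaluated on $\cP$ at cost $c$} if, for some graded basis, the values $(f(P))_{P\in\cP}$ can be computed from the coordinates of $f$ with at most $c$ additions and multiplications in $\F_q$. As usual, constants that depend only on the code are precomputed.

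By (F1), the functions in $V$ of pole order at most a given bound are spanned by part of the graded basis. So the same algorithm evaluates them, with the other coordinates set to zero. A nonzero function in $\cL(\lambda\Qin)$ has at most $\lambda$ zeros. Hence, for $\lambda<|\cP|$, an evaluation algorithm for this space is an encoder.

\section{Encoding by Horner's rule}

We first adjoin one coordinate.

\begin{lemma}\label{lem:step}
Let $E=F(y)$ with $A(y)=u\in F$, where $A\in\F_q[T]$ has degree $m\ge1$ and $d=\rho_F(u)$ is positive and prime to $m$. Then $[E:F]=m$, exactly one place of $E$ lies over $\Qin$, and this place is rational. At this place $\rho_E(y)=d$, and
\begin{equation}\label{eq:pole}
\rho_E\Big(\sum_{i<m}f_iy^i\Big)=\max_{i<m}\big(m\rho_F(f_i)+id\big)\qquad\text{for all } f_i\in F.
\end{equation}
\end{lemma}

\begin{proof}
Take a place over $\Qin$, with ramification index $e$. Since $u$ has a pole there, so does $y$, and $A(y)=u$ gives $m\rho_E(y)=ed$. Thus $m\mid e$. As $e\le[E:F]\le m$, we get $e=[E:F]=m$ and $\rho_E(y)=d$. By (F2), the place is unique and rational. The nonzero terms $f_iy^i$ have pole orders $m\rho_F(f_i)+id$, which are distinct modulo $m$. Now apply (F1).
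\end{proof}

\begin{definition}
A \emph{tower} over $F$ is a sequence of extensions $F_j=F_{j-1}(y_j)$ for $1\le j\le r$, with $F_0=F$, each given by an equation as in Lemma~\ref{lem:step}:
\[
A_j(y_j)=u_j,\qquad u_j\in R_{j-1},\qquad\text{where } R_j=R_F[y_1,\dots,y_j].
\]
Each $F_j$ is equipped with its unique place over $\Qin$. We put $m_j=\deg A_j$ and $E=F_r$, write $\Pin$ for the place of $E$, and call $M=m_1\cdots m_r$ the \emph{degree} of the tower.

A polynomial is \emph{$B$-composite} if it is a composition of polynomials over $\F_q$ of degree at most $B$. A \emph{$B$-tower} is a tower in which every $A_j$ is $B$-composite.
\end{definition}

The leading coefficient of $A_j$ is a unit and $[F_j:F_{j-1}]=m_j$, so
\begin{equation}\label{eq:free}
R_j=\bigoplus_{i<m_j}R_{j-1}\,y_j^i\;\cong\;R_{j-1}[T]/(A_j(T)-u_j).
\end{equation}
In particular $R_r$ is integral over $R_F$, and $R_r\subseteq R_E$. We call the tower \emph{complete} if $R_r=R_E$.

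\begin{theorem}\label{thm:main}
Let $E/F$ be a complete $B$-tower of degree $M$, and let $\lambda\ge0$. Let $\cQ$ be a set of $s$ rational places of $F$ other than $\Qin$, and let $\cP$ be any set of rational places of $E$ lying over $\cQ$. If $\cL(\lfloor\lambda/M\rfloor\Qin)$ can be evaluated on $\cQ$ at cost $c$, then $\cL(\lambda\Pin)$ can be evaluated on $\cP$ at cost
\[
Mc+2BsM\log_2M .
\]
\end{theorem}

\begin{proof}
If $A_j=\varphi\circ\psi$, insert the coordinate $t=\psi(y_j)$ before $y_j$, with the equations $\varphi(t)=u_j$ and $\psi(y_j)=t$. By Lemma~\ref{lem:step}, the pole order of $t$ in $F_{j-1}(t)$ equals that of $u_j$ in $F_{j-1}$. So we again have a tower, with the same degree and the same top ring. We may therefore assume that $m_j\le B$ for all $j$.

Put $M_j=m_1\cdots m_j$ and
\[
V_j=\{f\in R_j:\rho_{F_j}(f)\le\lambda M_j/M\}.
\]
Then $V_0=\cL(\lfloor\lambda/M\rfloor\Qin)$, and $V_r=\cL(\lambda\Pin)$ by completeness. Let $\cP_j$ be the set of places of $F_j$ below $\cP$. These places are rational, and $|\cP_j|\le sM_j$ by (F2). We know that $V_0$ can be evaluated on $\cP_0$ at cost $c_0=c$.

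Suppose that $V_{j-1}$ can be evaluated on $\cP_{j-1}$ at cost $c_{j-1}$. By \eqref{eq:pole} and \eqref{eq:free}, the elements of $V_j$ are exactly the sums
\[
f=\sum_{i<m_j}f_i\,y_j^i,\qquad f_i\in V_{j-1},\quad m_j\rho_{F_{j-1}}(f_i)+i\rho_{F_j}(y_j)\le\lambda M_j/M .
\]
Take the products $b\,y_j^i$, with $i<m_j$ and $b$ in the graded basis of $V_{j-1}$, that satisfy this bound. They form a graded basis of $V_j$, in which the coordinates of $f$ are just those of the $f_i$. Evaluate the $m_j$ functions $f_i$ on $\cP_{j-1}$. At each $P\in\cP_j$, Horner's rule then gives $f(P)=\sum_if_i(P)\,y_j(P)^i$ in $2(m_j-1)$ operations. The total cost is at most
\[
c_j=m_jc_{j-1}+2(m_j-1)sM_j .
\]
Dividing by $M_j$ and summing over $j$, we obtain
\[
c_r/M=c+2s\sum_j(m_j-1)\le c+2Bs\sum_j\log_2m_j=c+2Bs\log_2M.\qedhere
\]
\end{proof}

\section{Instantiations}

\subsection{Composite polynomials}
For an $\F_p$-subspace $W\subseteq\F_q$, put $L_W(T)=\prod_{w\in W}(T-w)$.

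\begin{lemma}\label{lem:comp}
If $m$ is $B$-smooth, then $T^m$ is $B$-composite. If $p\le B$, then $L_W$ is $B$-composite.
\end{lemma}

\begin{proof}
The first claim follows from $T^{ab}=T^a\circ T^b$. For the second, $L_{\{0\}}=T$, so let $0\ne w\in W$. The polynomial $\varphi=T^p-w^{p-1}T$ acts $\F_p$-linearly on $\F_q$, with kernel $\F_pw$. Hence $\varphi(W)$ is a subspace with $|W|/p$ elements, and
\[
L_W=L_{\varphi(W)}\circ\varphi,
\]
because both sides are monic of degree $|W|$ and vanish on $W$. Induct on $|W|$.
\end{proof}

\subsection{Towers over the rational function field}
In $\F_q(x)$ we distinguish the pole of $x$, so that $R_{\F_q(x)}=\F_q[x]$.

\begin{corollary}\label{cor:line}
Suppose that $q$ or $q-1$ is $B$-smooth. Let $E/\F_q(x)$ be a complete $B$-tower of degree $M$, and let $0\le\lambda<qM$. Then $\cL(\lambda\Pin)$ can be evaluated on all rational places other than $\Pin$ at cost $4BqM\log_2(2qM)$.
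\end{corollary}

\begin{proof}
By Lemma~\ref{lem:comp}, one of the polynomials
\[
Z=T^q-T=L_{\F_q},\qquad Z=(T^2-T)\circ T^{q-1}
\]
is $B$-composite. Both vanish on $\F_q$ and have $q\le\deg Z<2q$. Put the equation $Z(x)=z$ at the bottom of the tower. This gives a complete $B$-tower over $\F_q(z)$ of degree $M'=M\deg Z$, with $\lambda<M'<2qM$. Every rational place other than $\Pin$ lies over the single place $z=0$. The base space consists of the constants, since $\lfloor\lambda/M'\rfloor=0$. Apply Theorem~\ref{thm:main} with $s=1$ and $c=0$.
\end{proof}

The case $M=1$ encodes Reed--Solomon codes on $\F_q$.

\subsection{Abelian extensions}
The main theorems do not depend on this subsection. Its purpose is to recover the general reduction \cite[Theorem 3.3]{LLMWX}.

\begin{corollary}\label{cor:abelian}
Let $E=F(y)$ be an abelian extension of $B$-smooth degree $m>1$, in which every conjugate of $y$ has the form $ay+b$ with $a,b\in\F_q$. Suppose that $\Pin$ is totally ramified over $\Qin$, that $\nu_{\Pin}(y)$ is prime to $m$, and that $1,y,\dots,y^{m-1}$ is an integral basis at every place $Q\ne\Qin$. Let $\cQ$ be a set of $s$ completely split rational places, and let $\cP$ consist of the $N=ms$ places above them. If $\cL(\lfloor\lambda/m\rfloor\Qin)$ can be evaluated on $\cQ$ at cost $O(Bs\log s)$, then $\cL(\lambda\Pin)$ can be evaluated on $\cP$ at cost $O(BN\log N)$.
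\end{corollary}

\begin{proof}
The Galois group acts on $y$ through $m$ commuting affine maps. If all are translations, they form a subspace $W$. Then $p\mid m$, and we take $A=L_W$. Otherwise one of the maps has a unique fixed point $\gamma\in\F_q$, and the others fix $\gamma$ because they commute with it. They then multiply $y-\gamma$ by $m$-th roots of unity, and we take $A=(T-\gamma)^m$. In both cases $A$ is $B$-composite of degree $m$, and $u=A(y)$ is invariant, so $u\in F$.

The integral basis hypothesis gives $R_E=R_F[y]$. Hence $u\in R_F$, and the nonconstant function $y$ has a pole at $\Pin$. By total ramification $\rho_F(u)=\rho_E(y)$, which is prime to $m$. So $A(y)=u$ is a complete $B$-tower, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Codes from plane curves}

\subsection{Kummer and Artin--Schreier curves}

\begin{proof}[Proof of Main Theorem~\ref{main:1}]
The equation $A(y)=u(x)$ is a tower of degree $m$ over $\F_q(x)$. By \eqref{eq:free} and (F3), it is complete if no point $(\alpha,\beta)$ of the affine curve has $A'(\beta)=u'(\alpha)=0$. In case (i), $A'(\beta)=0$ forces $\beta=0$. Then $u(\alpha)=0$, and $u'(\alpha)\ne0$ because $u$ is square-free. In case (ii), $A'$ is a constant. It is nonzero, since an inseparable extension has no completely split place.

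In case (ii), moreover, $A(T)=u(\alpha)$ has $m$ distinct roots in $\F_q$ for $\alpha\in\cQ$. Their differences are the roots of $A$, so $A$ is a constant multiple of some $L_W$. Thus $A$ is $B$-composite in both cases, by Lemma~\ref{lem:comp}.

Under (a) we have $\lfloor\lambda/m\rfloor<s$, and Theorem~\ref{thm:main} gives the cost $m\cdot O(Bs\log s)+2BN\log_2m$. Under (b) we have $\lambda<qm=O(N)$, and Corollary~\ref{cor:line} applies. Both costs are $O(BN\log N)$.
\end{proof}

\begin{remark}
The argument works for every $B$-composite $A$ for which the affine curve is nonsingular, whether or not the extension is Galois. For instance, let $A=L_W^e$, with $p\le B$, with $e$ prime to $p$ and $B$-smooth, and with $u$ square-free. Then $A'(\beta)=0$ again forces $u(\alpha)=0$. Up to a constant factor, these $A$ include the mixed extensions of \cite[Theorem 4.5]{LLMWX}.
\end{remark}

\begin{example}[Hermitian curve]
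For $y^2+y=x^3$ over $\F_4$, put $z=x^4+x$ and $t=x^2+x$. The eight affine points are the solutions of
\[
t^2+t=0,\qquad x^2+x=t,\qquad y^2+y=x^3 .
\]
The basis of $\cL(\lambda\Pin)$ for $\lambda<8$ consists of the monomials $t^ax^by^c$ with $a,b,c\in\{0,1\}$ and $4a+2b+3c\le\lambda$. The encoder substitutes $t$, then $x$, then $y$. Each round takes eight multiplications and eight additions.
\end{example}

\subsection{Factors of large degree}\label{sec:large}
This subsection goes beyond what is proved in \cite{LLMWX}, and nothing else depends on it. Here $B$ is constant. We use the known reductions of evaluation on geometric and arithmetic progressions to multiplication \cite{Blu,BS}.

\begin{proposition}\label{prop:large}
Suppose that polynomials over $\F_q$ of degree less than $k$ can be multiplied in $O(k\log k)$ operations for all $k\le q$. Then Main Theorem~\ref{main:1} holds without the conditions that $m$ be $B$-smooth in {\rm(i)} and that $p\le B$ in {\rm(ii)}.
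\end{proposition}

\begin{proof}
By Corollary~\ref{cor:line} with $M=1$, condition (b) implies (a). Follow the proof of Theorem~\ref{thm:main}, with the single step $T^m$ in case (i) and the steps $T^p-w^{p-1}T$ in case (ii). In a step of degree $\ell$ we may replace $y_j^i$ by $b_i(y_j)$ for any polynomials with $\deg b_i=i$, since the pole orders are unchanged. It suffices to evaluate $\sum_{i<\ell}a_ib_i$ on one fibre in $O(\ell\log\ell)$ operations. The recurrence then becomes $c_j=m_jc_{j-1}+O(sM_j\log m_j)$, which gives $O(N\log N)$.

In case (i), a fibre is $\{\beta\omega^k\}$, where $\omega$ has order $m$. For $b_i=T^i$ we have
\[
b_i(\beta\omega^k)=\omega^{-\binom k2}\cdot\omega^{\binom{i+k}2}\cdot\beta^i\omega^{-\binom i2}.
\]
In case (ii), a fibre is $\{\beta+kw:0\le k<p\}$, and we take $b_i=\prod_{h=0}^{i-1}(T-hw)$. If $\beta\notin\F_pw$, define nonzero elements $g_k$ by $g_0=1$ and $g_k/g_{k-1}=\beta+kw$ for $k\in\mathbb Z$. Then $b_i(\beta+kw)=g_k/g_{k-i}$. Otherwise we may take $\beta=0$, and $b_i(kw)$ equals $w^ik!/(k-i)!$ for $i\le k$ and $0$ for $i>k$. Up to diagonal scalings, each evaluation matrix is therefore Hankel or Toeplitz. Applying it takes $O(1)$ multiplications of polynomials of degree less than $\ell$.
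\end{proof}

If $q-1$ is $B$-smooth, the hypothesis holds by the FFT \cite{Pol}. Indeed, one can use a divisor of $q-1$ between $2k$ and $2Bk$ as the length, after cutting the factors into $O(1)$ blocks if $2k>q-1$. So smoothness of $q-1$ suffices for both families of curves.

If $p\le B$, the only remaining case is (i) with $m$ not smooth. For $p=2$ the hypothesis is supplied by the recent preprint \cite[Lemma 1]{Chen}, which gives division-free circuits of size $O(k(\log k)^{5/8})$ over $\F_2$ for the formal product. For odd $p$ we leave this one case conditional on the multiplication bound.

\section{Codes from a non-plane curve}

Let $E=\F_q(x_1,\dots,x_n)$ be the Hermitian tower \eqref{eq:herm}, introduced by Shen \cite{Shen}.

\begin{proof}[Proof of Main Theorem~\ref{main:2}]
The equations \eqref{eq:herm} take the form $A(y_{i+1})=U(y_i)$ in two ways:
\[
\begin{array}{llll}
\text{forwards:}& y_i=x_i, & A=T^\kappa+T, & U=T^{\kappa+1};\\[2pt]
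\text{backwards:}& y_i=x_{n+1-i}, & A=T^{\kappa+1}, & U=T^\kappa+T.
\end{array}
\]
In both, $m=\deg A$ and $d=\deg U$ are coprime. By Lemma~\ref{lem:step} and induction, $U(y_i)$ has pole order $d^{\,i}$ in $\F_q(y_1,\dots,y_i)$. So each reading is a tower of degree $M=m^{n-1}$ over $\F_q(y_1)$. The two towers have the same top ring $\F_q[x_1,\dots,x_n]$ and the same place $\Pin$, the common pole of the $x_i$.

The Jacobian matrix of \eqref{eq:herm} with respect to $x_2,\dots,x_n$ is triangular with ones on the diagonal. By \eqref{eq:free} and (F3), both towers are complete. The polynomials $T^\kappa+T$ and $T^{\kappa+1}$ are the trace and the norm from $\F_q$ to $\F_\kappa$. Hence each value of $x_i$ in $\F_q$ extends to $\kappa$ values of $x_{i+1}$, and there are $N=q\kappa^{n-1}=q^{(n+1)/2}$ affine rational points.

If $q$ is $B$-smooth, read forwards. Then $A=L_W$, where $W$ is the kernel of the trace. If $q-1$ is $B$-smooth, read backwards. Then $A=T^{\kappa+1}$, and $\kappa+1$ divides $q-1$. By Lemma~\ref{lem:comp}, we have a $B$-tower in either case. Since $n\le\kappa/2$,
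\[
\lambda<N\le qM\le N(1+1/\kappa)^{n-1}<2N .
\]
Corollary~\ref{cor:line} now bounds the cost by $4BqM\log_2(2qM)\le 8BN\log_2(4N)$.
\end{proof}

\end{document}
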